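\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\Qbar}{\overline{\bf Q}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\done}{\hfill$\Box$\vspace{3mm}}

\begin{document}

\title{A short proof of the reciprocity law for abelian mod $p$ compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\noindent{\bf Abstract:} We give a short, self-contained proof of Khare's
theorem that a strictly compatible system of abelian, semisimple mod $p$
Galois representations of a number field comes from Hecke characters. Two
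members of the system supply a modulus at the outset, and one matching lemma
then computes the Frobenius polynomials exactly on the trivial ray class. The
last section shows that the coefficients need not be assumed to lie in a fixed
number field.

\section{Introduction}

An algebraic Hecke character of a number field $K$ can be reduced modulo each
prime of its field of values. Class field theory turns these reductions into a
compatible system of mod $p$ characters of $G_K={\rm Gal}(\overline{K}/K)$. It
is natural to ask whether all abelian compatible systems are built in this way.
When the conductors and the exponents of tame inertia at $p$ are bounded, the
answer goes back to Serre's work on elliptic curves (\S 3 of [S2]).

Khare showed that no such bounds are needed, first in dimension one [K1] and
then in all dimensions [K2]. B\"ockle [B] later extended the result to all
global fields. Our purpose is to simplify the proof over number fields. We work
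with Khare's notion of compatibility.

\begin{definition}\label{compatible}
Let $S$ and $T$ be finite sets of primes of number fields $K$ and $L$
respectively. Suppose that a continuous semisimple representation
$\rho_\wp:G_K\rightarrow GL_n(\F_\wp)$ is given for each prime $\wp\notin T$
of $L$, where $\F_\wp$ is the residue field, of characteristic $p$. The family
$\{\rho_\wp\}$ is an $L$-rational strictly compatible system if there are monic
polynomials $f_r\in L[X]$, one for each prime $r\notin S$ of $K$, such that
whenever $r\notin S$, $\wp\notin T$ and $r\nmid p$:
\begin{itemize}
\item $\rho_\wp$ is unramified at $r$;
\item if $f_r$ is integral at $\wp$, then $f_r$ mod $\wp$ is the characteristic
polynomial of $\rho_\wp({\rm Frob}_r)$.
\end{itemize}
The system is abelian if every $\rho_\wp$ has abelian image.
\end{definition}

The following is the main theorem of [K2], with the enlargement of the
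coefficient field made explicit. Hecke characters $\chi$ and their reductions
$\chibar$ are recalled in Section 2.

\begin{theorem}[Khare]\label{main}
Let $\{\rho_\wp\}$ be an abelian $L$-rational strictly compatible system. There
are Hecke characters $\chi_1,\dots,\chi_n$ of $K$, with values in a finite
extension $L'$ of $L$, such that $f_r=\prod_i(X-\chi_i(r))$ for almost all $r$,
and
$$\rho_\wp\otimes\F_{\wp'}\simeq
\chibar_{1,\wp'}\oplus\cdots\oplus\chibar_{n,\wp'}$$
for every $\wp\notin T$ and every prime $\wp'$ of $L'$ above $\wp$.
\end{theorem}

The proof in [K2] first reduces, by a descent argument of [K1], to the case
where $K$ is Galois over $\Q$. A theorem of [K1] on the support problem then
shows that, for a principal prime $(x)$, a power of each root of $f_{(x)}$ is a
monomial in the conjugates of $x$. A second Kummer argument, applied to a
product $xy$, shows that the set of exponents of these monomials does not
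depend on $x$. A further argument handles their multiplicities. This bounds the
conductors, and the reasoning is then repeated to remove roots of unity.

Two changes remove most of these steps.
\begin{itemize}
\item We use the quotient $x/y$ to make suitable powers of the two Frobenius
{\it matrices} equal. This pairs off the roots of $f_{(x)}$ and $f_{(y)}$,
multiplicities included (Lemma \ref{match}). As $x$ and $y$ may be units, the
same lemma also gives the shape of the roots and the condition on units that an
infinity type must satisfy.
\item We choose the modulus {\it first}, from two members of the system. On its
trivial ray class all the roots lie in one torsion-free group. So there are no
roots of unity to remove, no conductors to bound, and no second pass.
\end{itemize}
The field $K$ is never changed, and the one-dimensional case is not used.

Several ingredients are not new. Lemma \ref{kummer} is a form of the
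Kummer-theoretic argument of Schinzel [Sc] and of Corrales-Rodrig\'a\~nez and
Schoof [CS]. Its use for this problem is due to Khare. So are the choice of a
large prime $\ell$ to neutralise the ramification at $S$, and the idea of
comparing two primes by means of valuations. The closing pigeonhole argument is
of the kind used in \S 3 of [S2]. We have seen only the abstract of [B], so our
step-by-step comparison is with [K1] and [K2].

Khare draws the following consequence.

\begin{cor}\label{adic}
After a finite extension of $L$:

1. An abelian strictly compatible mod $\wp$ system lifts to a strictly
compatible $\wp$-adic system in the sense of Chapter I of {\rm [S1]}.

2. An $L$-rational strictly compatible system of abelian semisimple $\wp$-adic
representations is a sum of systems attached to Hecke characters.
\end{cor}

For the first part, take the sum of the $\wp$-adic characters attached to the
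$\chi_i$. For the second, apply the theorem to the semisimplified reductions,
and recall that almost all the $f_r$ suffice to determine a semisimple
$\wp$-adic representation. Transcendence theory gives the second part even for
a single representation, see [He].

Section 2 contains the whole proof of Theorem \ref{main}. Section 3 adapts it
to polynomials $f_r$ with arbitrary algebraic coefficients.

\section{Proof of theorem}

We use class field theory, Kummer theory, the unit theorem, the Chebotarev
density theorem, and the Brauer--Nesbitt theorem (a semisimple representation
is determined by its characteristic polynomials).

Let $\Sigma$ be the set of embeddings $K\rightarrow\Qbar$. Extending scalars,
we may assume that $L\subset\Qbar$ contains every $\sigma(K)$. For $x\in K^*$
and $a\in\Z^\Sigma$ put $x^a=\prod_\sigma\sigma(x)^{a_\sigma}\in L^*$. For a
non-zero ideal $\nn$ of ${\cal O}_K$, let $K_\nn$ be the group of totally
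positive elements of $K^*$ that are congruent to $1$ mod $\nn$, and let
$\Cl_\nn$ be the strict ray class group. The letter $w$ denotes a finite place
of $\Qbar$, and $p$ its residue characteristic.

A {\it Hecke character} mod $\nn$ of type $a\in\Z^\Sigma$ is a homomorphism
$\chi$ from the group of fractional ideals prime to $\nn$ to $\Qbar^*$ such
that $\chi((x))=x^a$ for $x\in K_\nn$. Since $\Qbar^*$ is divisible, such
characters exist as soon as $u^a=1$ for all units $u\in K_\nn$. They are then
the twists of any one of them by the characters of $\Cl_\nn$. In particular
they are finite in number, and their values lie in a number field. As
$x^a\equiv1$ mod $w$ for $x\in K_{\nn p}$, reducing $\chi$ mod $w$ gives a
character $\chibar_w$ of $\Cl_{\nn p}$, and hence of $G_K$. These characters
form the compatible system arising from $\chi$.

Call $w$ {\it good} if it lies above a prime $\wp\notin T$. In that case let
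$\rho_w$ be $\rho_\wp$ with scalars extended to the residue field of $w$. It is
a sum of $n$ characters of order prime to $p$. By class field theory it
therefore factors through $\Cl_{\mm_w}$, where
$$\mm_w=p\,\fs_w,\qquad \fs_w\mbox{ a product of powers of primes in }S.$$
Compatibility gives, for $r\notin S$ and $w$ good:
\begin{itemize}
\item[$(*)$] If $r$ is prime to $p$ and the roots of $f_r$ are integral at $w$,
then they reduce mod $w$ to the eigenvalues of $\rho_w(r)$.
\end{itemize}
Roots and eigenvalues are always listed with multiplicity. By $(*)$ the roots
of $f_r$ are non-zero.

Fix two good places $w_1,w_2$ of different residue characteristics, and set
$$\mm=\mm_{w_1}\mm_{w_2}\prod_{r\in S}r,\qquad
W=\{\gamma\in\Qbar^*:\ \gamma\equiv1\mbox{ mod }w_1\mbox{ and mod }w_2\}.$$
A root of unity congruent to $1$ mod $w$ has $p$-power order, so {\it the group
$W$ is torsion-free}. It contains $x^a$ for all $x\in K_\mm$ and
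$a\in\Z^\Sigma$.

Let $P$ be the set of $x\in K_\mm$ which generate a prime ideal or are units.
Put $f_x=f_{(x)}$ in the first case and $f_x=(X-1)^n$ in the second, and write
$\rho_w(x)$ for $\rho_w((x))$. Then $(*)$ holds for every $x\in P$. We shall
compute the $f_x$ exactly, starting from a lemma of Kummer theory.

\begin{lemma}\label{kummer}
Let $F$ be a number field and $A\subset F^*$ a finitely generated subgroup. Let
$B\subset F^*$ be a finite set, no element of which has a positive power in
$A$. For every large enough prime $\ell$ there are infinitely many primes of
$F$, with residue field a prime field $\F_p$ and $p\equiv1$ mod $\ell$, modulo
which every element of $A$, and no element of $B$, is an $\ell$th power.
\end{lemma}

\noindent{\bf Proof:} Let $U\subset F^*$ be the group of units outside a finite
set of primes, chosen so that $U$ contains $A$ and $B$. Each $b\in B$ has
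infinite order in the finitely generated group $U/A$, so $b\notin AU^\ell$ for
large $\ell$. An element of $U$ that is an $\ell$th power in $F(\zeta_\ell)$ is
one in $F$ (take norms, the degree being prime to $\ell$), and hence in $U$.
Thus $b\notin A\cdot F(\zeta_\ell)^{*\ell}$. By Kummer theory $b$ is not an
$\ell$th power in $E=F(\zeta_\ell,A^{1/\ell})$.

The primes of $E$ that split in $E(b^{1/\ell})$ therefore have density
$1/\ell$, while the primes of absolute degree one have density $1$. If
$\ell>|B|$, infinitely many of the latter split in none of the fields
$E(b^{1/\ell})$. With finitely many exceptions, the primes of $F$ below them
are as required. \done

\begin{lemma}\label{match}
Let $x,y\in P$, and let $\delta_1,\dots,\delta_n$ be the roots of $f_y$. The
roots $\gamma_1,\dots,\gamma_n$ of $f_x$ can be numbered so that for each $i$
$$(\gamma_i/\delta_i)^k=(x/y)^c\quad\mbox{for some }k\geq1
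\mbox{ and }c\in\Z^\Sigma.$$
\end{lemma}

\noindent{\bf Proof:} Put $z=x/y$. We use Lemma \ref{kummer} with $F$ the
splitting field of $f_xf_y$ over $L$, with $A=\{z^c:c\in\Z^\Sigma\}$, and with
$B$ the set of those ratios $\gamma_i/\delta_j$ that have no positive power in
$A$. Take $\ell$ large, and in particular larger than the norms of the primes
in $S$. Choose $w$ above one of the primes provided by the lemma. Taking $p$
large, we may assume that $w$ is good, that $p$ is unramified in $K$ and prime
to $xy\mm$, and that all $\gamma_i$ and $\delta_j$ are units at $w$.

Let $e=(p-1)/\ell$, so that the $\ell$th powers in $\F_p^*$ are the solutions
of $t^e=1$. Then $\sigma(z)^e\equiv1$ mod $w$ for all $\sigma$. Every prime of
$K$ above $p$ is the pull-back of $w$ by some $\sigma$, so $z^e\equiv1$ mod
$p$. If $h$ is the order of $({\cal O}_K/\fs_w)^*$, it follows that
$z^{eh}\in K_{\mm_w}$, and hence
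$$\rho_w(x)^{eh}=\rho_w(y)^{eh}.$$
By $(*)$ we can number the $\gamma_i$ so that
$(\gamma_i/\delta_i)^{eh}\equiv1$ mod $w$ for all $i$. We also have
$(\gamma_i/\delta_i)^{e\ell}\equiv1$, and $h$ is prime to $\ell$ by the choice
of $\ell$. So $(\gamma_i/\delta_i)^e\equiv1$. Thus $\gamma_i/\delta_i$ reduces
to an $\ell$th power in $\F_p^*$, and cannot belong to $B$. \done

\begin{prop}\label{ray}
There are $a_1,\dots,a_n\in\Z^\Sigma$ and a rational prime $s$ such that
$$f_x=\prod_{i=1}^n(X-x^{a_i})\quad\mbox{for all }x\in P\mbox{ prime to }s.$$
\end{prop}

\noindent{\bf Proof:} Let $x\in P$ and let $\gamma$ be a root of $f_x$. Lemma
\ref{match} with $y=1$ gives a relation
\begin{equation}\label{shape}
\gamma^k=x^c,\qquad k\geq1,\ c\in\Z^\Sigma.
\end{equation}
So $\gamma$ is a unit at every place whose residue characteristic is prime to
$x$. In particular $(*)$ applies at $w_1$ and $w_2$. As $\rho_{w_1}(x)$ and
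$\rho_{w_2}(x)$ are trivial, we get $\gamma\in W$. A conjugate of $\gamma$ over
$L$ is again a root of $f_x$, so it lies in $W$, and it has the same $k$th
power as $\gamma$. Since $W$ is torsion-free, it equals $\gamma$. Hence
$\gamma\in L$.

The primes in the trivial class of $\Cl_\mm$ have positive density. We may
therefore fix $y\in P$ whose norm $\prod_\sigma\sigma(y)$ is a rational prime
$s$ unramified in $L$. For each $\sigma$ let $v_\sigma$ be the normalised
valuation at some prime of $L$ dividing $\sigma(y)$. Since $v_\sigma(s)=1$, we
have $v_\sigma(\sigma(y))=1$ and $v_\sigma(\tau(y))=0$ for $\tau\neq\sigma$.
Thus the homomorphism $v=(v_\sigma):L^*\rightarrow\Z^\Sigma$ satisfies
$v(y^c)=c$.

Let $\delta_1,\dots,\delta_n$ be the roots of $f_y$, and define
$a_i=v(\delta_i)$. Applying $v$ to the relation $\delta_i^k=y^c$ of
(\ref{shape}) gives $c=ka_i$. As $W$ is torsion-free, $\delta_i=y^{a_i}$.

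Now let $x\in P$ be prime to $s$, and apply $v$ to the relation
$(\gamma_i/\delta_i)^k=(x/y)^c$ of Lemma \ref{match}. Both $\gamma_i$ and $x^c$
are units above $s$, so again $c=ka_i$. As $W$ is torsion-free,
$\gamma_i/\delta_i=(x/y)^{a_i}$, that is, $\gamma_i=x^{a_i}$. \done

\noindent{\bf Proof of Theorem \ref{main}:} For a unit $u\in K_\mm$ the
proposition says that $u^{a_i}=1$. So there is a Hecke character $\eta_i$ mod
$\mm$ of type $a_i$.

Let $w$ be good, and let $H$ be the kernel of the surjection
$\Cl_{\mm\mm_w}\rightarrow\Cl_\mm$. Every class in $H$ contains a prime $(x)$
with $x\in P$ prime to $sp$. By the proposition and $(*)$, the representations
$\rho_w$ and $\bigoplus_i\overline{\eta}_{i,w}$ have the same characteristic
polynomials on $H$, so their restrictions to $H$ are isomorphic. The
constituents of $\rho_w$ are therefore twists of the $\overline{\eta}_{i,w}$ by
characters of $\Cl_\mm$. These characters lift to $\Qbar^*$, by means of the
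roots of unity of order prime to $p$. Hence
\begin{equation}\label{sum}
\rho_w\simeq\chibar_{1,w}\oplus\cdots\oplus\chibar_{n,w}
\end{equation}
for some Hecke characters $\chi_i$ mod $\mm$ of types $a_i$.

There are only finitely many such tuples $(\chi_i)$. So one of them satisfies
(\ref{sum}) for places $w$ of infinitely many residue characteristics; fix it.
For a prime $r\nmid\mm$, the polynomials $f_r$ and $\prod_i(X-\chi_i(r))$ are
then congruent at places of infinitely many residue characteristics, and so are
equal.

Let $L'$ be generated over $L$ by the values of the $\chi_i$, and let $\wp'$ be
a prime of $L'$ above any $\wp\notin T$. For $r\nmid\mm p$ we now know that
$f_r$ is integral at $\wp$. So $\rho_\wp\otimes\F_{\wp'}$ and
$\bigoplus_i\chibar_{i,\wp'}$ have the same characteristic polynomial at
${\rm Frob}_r$ for all these $r$. By Chebotarev and Brauer--Nesbitt they are
isomorphic. \done

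\noindent{\bf Remark:} The auxiliary primes in $\mm$ do not enter the
conductors of the $\chi_i$. Write $\mm=\mm'\mm''$, with $\mm'$ supported on $S$
and $\mm''$ prime to $S$. For $x\in K_{\mm'}$ prime to $\mm''$, the number
$\chi_i((x))/x^{a_i}$ depends only on $x$ mod $\mm''$. Given a good $w$ with
$p$ prime to $\mm$, we can move $x$ into $K_{\mm'\mm_w}$ without changing it
mod $\mm''$. Then (\ref{sum}) shows that this number is $1$ mod $w$. As $w$
varies, we see that it equals $1$. So $\chi_i$ extends to a Hecke character mod
$\mm'$, and the congruence argument above gives $f_r=\prod_i(X-\chi_i(r))$ for
every $r\notin S$.

\section{Analog for algebraic coefficients}

The rationality of the $f_r$ over $L$ served only to show that the $a_i$ are
integral. A third member of the system can do this instead.

\begin{theorem}\label{algebraic}
Suppose given monic polynomials $f_r\in\Qbar[X]$ of degree $n$, for
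$r\notin S$. Suppose that for every $w$ of sufficiently large residue
characteristic $p$ there is a continuous, semisimple, abelian representation
$\rho_w$ of $G_K$ over the residue field of $w$, which is unramified outside
$S$ and $p$ and satisfies $(*)$. Then there are Hecke characters
$\chi_1,\dots,\chi_n$ such that {\rm (\ref{sum})} holds for all these $w$, and
all the $f_r$ have coefficients in one number field.
\end{theorem}

\noindent{\bf Proof:} Call these places good, and let $L$ be the field
generated by the $\sigma(K)$. Lemma \ref{match} holds as before, with $F$
generated over $L$ by the roots of $f_xf_y$. In the proof of Proposition
\ref{ray} the roots still lie in $W$, but we do not know that they lie in $L$.
Extend the valuations $v_\sigma$ to $\Qbar$, so that
$a_i=v(\delta_i)\in\Q^\Sigma$, and let $N$ be a common denominator of the
$a_i$. The same proof shows that, for $x\in P$ prime to $s$, the roots of $f_x$
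can be numbered so that $\gamma_i^N=x^{Na_i}$.

Take a good $w$ such that $p\equiv1$ mod $N$, and $p$ is prime to $\mm$ and
splits completely in $K$. Fix $\sigma\in\Sigma$. By the Chinese remainder
theorem there is $x\in K_{\mm\fs_w}$ such that $\sigma(x)$ has order $N$ mod
$w$ and $\tau(x)\equiv1$ mod $w$ for $\tau\neq\sigma$. Since every class of
$\Cl_{\mm\mm_w}$ contains infinitely many primes, we may take $x$ in $P$ and
prime to $s$. Then $\rho_w(x)^N=1$, so $(*)$ gives
$$1\equiv\gamma_i^N=x^{Na_i}\equiv\sigma(x)^{Na_{i,\sigma}}\quad\mbox{mod }w.$$
Hence $N$ divides $Na_{i,\sigma}$. Thus $a_i\in\Z^\Sigma$, and
$\gamma_i=x^{a_i}$ for all $x\in P$ prime to $s$ because $W$ is torsion-free.
This is Proposition \ref{ray}. The proof of Theorem \ref{main} now applies,
with its last paragraph read over the residue field of $w$. \done

\section{References}

\noindent [B] B\"ockle, G., {\it Algebraic Hecke characters and strictly
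compatible systems of abelian mod $p$ Galois representations over global
fields}, Manuscripta Math. 140 (2013), 303--331.

\vspace{3mm}

\noindent [CS] Corrales-Rodrig\'a\~nez, C., and Schoof, R., {\it The support
problem and its elliptic analogue}, J. Number Theory 64 (1997), 276--290.

\vspace{3mm}

\noindent [He] Henniart, G., {\it Repr\'esentations $\ell$-adiques
ab\'eliennes}, S\'eminaire de Th\'eorie des Nombres, Progr. Math. 22,
Birkh\"auser, 1982, 107--126.

\vspace{3mm}

\noindent [K1] Khare, C., {\it Compatible systems of mod $p$ Galois
representations and Hecke characters}, Math. Res. Lett. 10 (2003), 71--83;
preprint version arXiv:math/0210390.

\vspace{3mm}

\noindent [K2] Khare, C., {\it Reciprocity law for compatible systems of
abelian mod $p$ Galois representations}, Canad. J. Math. 57 (2005), 1215--1223;
arXiv:math/0309292.

\vspace{3mm}

\noindent [Sc] Schinzel, A., {\it On power residues and exponential
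congruences}, Acta Arith. 27 (1975), 397--420.

\vspace{3mm}

\noindent [S1] Serre, J-P., {\it Abelian $\ell$-adic representations and
elliptic curves}, Addison-Wesley, 1989.

\vspace{3mm}

\noindent [S2] Serre, J-P., {\it Propri\'et\'es galoisiennes des points d'ordre
fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\end{document}
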